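\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Topological cycles of minimal order\\ and complex Haar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if an oriented topological $2k$-cycle of degree $d\geq 1$ in complex projective space meets an open dense set of linear subspaces of codimension $k$ in at most $d+1$ points, then it is an algebraic variety. Neither smoothness nor finiteness of Hausdorff measure is assumed. By the same method we prove that every complex Haar space of dimension at least two on a connected topological surface consists of holomorphic functions, up to a homeomorphism and a continuous weight. We also show that a compact space of covering dimension at least two carries such a Haar space only if it embeds in the plane.
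\end{abstract}

\section{Introduction and statement of results}

Finite geometry, in the sense of Juel and Thom, asks how much of the structure of a set is determined by the number of points in which it meets linear subspaces. Over the reals, a bound on this number leaves much freedom, as convex curves show. Over the complex numbers one expects it to force analyticity. Fix integers $1\leq k<N$, write $\PP^N$ for complex projective space, and let $G$ be the Grassmannian of its linear subspaces of codimension $k$. We call the elements of $G$ \emph{planes}. A $k$-dimensional algebraic variety of degree $d$ meets a general plane in exactly $d$ points. In 1969, Thom \cite{Th} took up the converse problem of recognizing algebraic varieties by such a count. For smooth submanifolds the answer was completed by Pohl in 1975.

\begin{thm}\label{thP}\cite{Po}
Let $M\subseteq\PP^N$ be a compact connected smooth submanifold of real dimension $2k$. If all planes in a dense subset of $G$ meet $M$ in the same finite number of points, then $M$ is either algebraic or projectively equivalent to $\R\PP^{2k}$.
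\end{thm}

Counting points requires no derivatives, so it is natural to ask whether algebraic varieties can be recognized in this way among purely topological objects. One case is classical: Buchanan \cite{Bu} proved that every closed oval in $\PP^2$ is a conic. For rectifiable cycles of finite volume, one can combine Crofton's formula and Wirtinger's inequality with King's theorem \cite{Ki}. This does not apply to a topological manifold, which may have no tangent planes and may even have positive $2N$-dimensional volume.

By a \emph{topological $2k$-cycle} we mean a compact set $M\subseteq\PP^N$ together with a connected, dense, relatively open subset $M^*$ which is an oriented topological $2k$-manifold, such that $M\setminus M^*$ has covering dimension at most $2k-2$. Closed connected oriented topological manifolds, however wildly embedded, are examples. So are irreducible algebraic varieties. In integral \v{C}ech cohomology we have $H^{2k}(M)\cong H_c^{2k}(M^*)=\Z$, and the \emph{degree} of $M$ is the image of the positive generator of $H^{2k}(\PP^N)$. Our main result solves the recognition problem for topological cycles of given positive degree.

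\begin{thm}\label{th1}
Let $M\subseteq\PP^N$ be a topological $2k$-cycle of degree $d\geq1$. Then $M$ is an irreducible algebraic variety if and only if there is an open dense set $G_0\subseteq G$ such that
\begin{equation}
\#(L\cap M)\leq d+1\qquad(L\in G_0).\label{1}
\end{equation}
\end{thm}

The set $G_0$ need not have full measure. Its density cannot be dropped, as small smooth perturbations of a projective subspace show. The example of $\R\PP^{2k}$ shows that the degree cannot be replaced by the degree modulo two.

In the proof, (\ref{1}) first forces part of $M$ to be locally a Lipschitz graph. We then use Rademacher's theorem to reduce holomorphy to a statement about $\R$-linear maps. This reduction is due to Kowalski and S\l odkowski \cite{KS}, and was carried out for matrix-valued maps by Mr\v{c}un \cite{Mr} and by Costara and Repov\v{s} \cite{CR}. We need it in the following form, in which the index of an isolated zero is its local Brouwer degree.

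\begin{lem}\label{l1}
Let $U\subseteq\C^k$ be open, and let $g:U\to\C^l$ be a Lipschitz map which is not holomorphic. Then there exist $z_0\in U$ and a $\C$-linear map $B:\C^l\to\C^k$ such that
\[
z\mapsto z-z_0+B(g(z)-g(z_0))
\]
has an isolated zero of index $-1$ at $z_0$.
\end{lem}

Lemma \ref{l1} shows that an open part of $M$ is a complex manifold. The harder step is to cross the boundary of this part, about whose size nothing is known in advance. We do so by minimizing a local intersection number.

Zeros are counted in a similar way in approximation theory. An $n$-dimensional space $\mathcal H$ of continuous functions on a Hausdorff space $X$ is a \emph{Haar space} if each of its nonzero elements has at most $n-1$ zeros. For compact $X$, these are the finite-dimensional spaces from which best uniform approximation is always unique. In 1956, Mairhuber \cite{Ma} proved that a compact subset of Euclidean space carrying a real Haar space with $n\geq2$ embeds in a circle. Schoenberg and Yang \cite{SY} obtained the complex analogue for finite polyhedra. After work of Overdeck \cite{Ov}, this was extended by Henderson and Ummel.

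\begin{thm}\label{thHU}\cite{HU}
A locally connected compact Hausdorff space which carries a complex Haar space of dimension $n\geq2$ embeds in the plane.
\end{thm}

These results describe $X$ but not $\mathcal H$. A real Haar space on an interval need not be smooth in any coordinate, since $1$, $t$ and an arbitrary strictly convex function span one. On a surface, by contrast, there are no complex Haar spaces other than the holomorphic ones.

\begin{thm}\label{th2}
Let $X$ be a connected topological surface without boundary, and let $\mathcal H$ be a complex Haar space on $X$ of dimension $n\geq2$. Then there exist a homeomorphism $\tau$ of $X$ onto a domain $\Omega\subseteq\C$, a continuous function $h:X\to\C\setminus\{0\}$ and a space $\mathcal W$ of holomorphic functions on $\Omega$ such that
\begin{equation}
\mathcal H=\{h\cdot(F\circ\tau):F\in\mathcal W\}.\label{2}
\end{equation}
Each nonzero $F\in\mathcal W$ has at most $n-1$ zeros counted with multiplicity.
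\end{thm}

\begin{cor}\label{c1}
A complex Haar space on a plane domain which contains $1$ and $z$ consists of holomorphic functions. If the domain is $\C$ and the space has dimension $n$, then it is the space of polynomials of degree less than $n$.
\end{cor}

We also obtain Theorem \ref{thHU} without local connectedness, provided that $X$ is at least two-dimensional.

\begin{thm}\label{th3}
A compact Hausdorff space of covering dimension at least two carries a complex Haar space of dimension $n\geq2$ if and only if it embeds in the plane.
\end{thm}

Two related questions are not settled here. We do not prove the topological version of Theorem \ref{thP} for manifolds which are nonorientable, have degree zero, or meet a general plane in at least $d+2$ points. Nor do we decide whether Theorem \ref{th3} holds for all one-dimensional compacta.

\section{Proof of Lemma \ref{l1}}

\begin{proof}[Proof of Lemma \ref{l1}]
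By Rademacher's theorem, $g$ has a real differential almost everywhere, and this is also its distributional derivative. If the differential were $\C$-linear almost everywhere, then $g$ would be a weak solution of $\bar\partial g=0$, and hence holomorphic. So at some $z_0\in U$ the differential $T$ exists and is not $\C$-linear.

Choose $v\in\C^k$ and a $\C$-linear functional $\ell$ on $\C^l$ with $\ell(T(iv))\neq i\ell(Tv)$. Then
\[
\ell(T(tv))=pt+q\bar t\qquad(t\in\C),
\]
where $q\neq0$. There is $\mu\in\C$ with $|1+\mu p|<|\mu q|$: take $\mu=-1/p$ if $p\neq0$, and any sufficiently large $\mu$ otherwise. Put $Bw=\mu\ell(w)v$. The map $I+BT$ induces the identity on $\C^k/\C v$, and acts on $\C v$ by
\[
t\mapsto(1+\mu p)t+\mu q\bar t.
\]
Its real determinant is therefore $|1+\mu p|^2-|\mu q|^2<0$. Since $I+BT$ is the differential at $z_0$ of the map in the statement, $z_0$ is an isolated zero of index $-1$.
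\end{proof}

The Lipschitz condition will come from the next lemma. In affine coordinates $(z,w)\in\C^k\times\C^l$, put
\[
L_{B,c}=\{(z,w):z+Bw=c\},
\]
where $B:\C^l\to\C^k$ is $\C$-linear and $c\in\C^k$. When $l=N-k$, we use the same notation for the projective closure. The pairs $(B,c)$ are then coordinates on an open subset of $G$.

\begin{lem}\label{l2}
Let $g$ be a continuous $\C^l$-valued map near $0\in\C^k$, with $g(0)=0$, and let $\delta>0$. Suppose that $L_{B,c}$ meets the graph of $g$ in at most one point whenever $\|B\|\leq\delta$ and $|c|\leq\delta$. Then $g$ is Lipschitz near $0$.
\end{lem}

\begin{proof}
Work in a ball about $0$ on which $|z|+\delta|g(z)|\leq\delta$. Suppose that $0<|z-z'|\leq\delta|g(z)-g(z')|$. There is then a rank one map $B$ with $\|B\|\leq\delta$ and $B(g(z)-g(z'))=z'-z$. For $c=z+Bg(z)$, both $(z,g(z))$ and $(z',g(z'))$ lie on $L_{B,c}$, contrary to the hypothesis. Thus $1/\delta$ is a Lipschitz constant.
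\end{proof}

\section{Proofs for the case of topological cycles}

We begin with local intersection numbers. Let $V$ be open in $M$ and let $L\in G$. Call $(V,L)$ \emph{admissible} if $L$ misses the boundary of $V$ in $M$. Then $L\cap V$ is compact, so the Thom class of $L$ restricts to an element of $H^{2k}_c(V)$. Let $\deg(V,L)$ be its image in $H^{2k}(M)=\Z$. We have $\deg(M,L)=d$, together with the following standard properties.
\begin{itemize}
\item[(D1)] For $L'$ near $L$, the pair $(V,L')$ is admissible and $\deg(V,L')=\deg(V,L)$.
\item[(D2)] If disjoint open sets $V_1,\dots,V_r\subseteq V$ cover $L\cap V$, then $\deg(V,L)=\sum_j\deg(V_j,L)$. In particular, $\deg(V,L)=0$ if $L\cap V=\varnothing$.
\item[(D3)] If $\overline V$ lies in $M^*$ and in an affine chart, then $\deg(V,L_{B,c})$ is the Brouwer degree of $z+Bw-c$ on $V$.
\end{itemize}

The \emph{index} of an isolated point $x$ of $L\cap M$ is $\deg(V,L)$ for a small neighborhood $V$ of $x$. We call $x\in L\cap M$ \emph{regular} for $L$ if $x\in M^*$ and $x$ has arbitrarily small neighborhoods in $M$ each of which meets all planes sufficiently near $L$ in exactly one point. If $x=0$ and $L=L_{0,0}$ in affine coordinates, regularity implies that $z$ is injective near $x$ in $M$. Hence regular points have index $\pm1$.

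\begin{lem}\label{l3}
Let $O\subseteq G$ be open, and let $x:O\to M$ be continuous with $x(L)\in L$ for all $L$. Then $x(L)$ is regular for all $L$ in an open dense subset of $O$.
\end{lem}

\begin{proof}
Let $O^*$ be the open set on which $x(L)\in M^*$. Given $L\in O$, choose affine coordinates with $x(L)=0$ and $L=L_{0,0}$. For small $c$, the $z$-coordinate of $x(L_{0,c})$ is $c$. Thus $c\mapsto x(L_{0,c})$ embeds every small closed ball about $0\in\C^k$ in $M$. The image has dimension $2k$, so it is not contained in $M\setminus M^*$. Hence $O^*$ is dense in $O$.

The incidence space
\[
\mathcal I=\{(y,L)\in M^*\times G:y\in L\}
\]
is a fiber bundle over $M^*$ whose fibers have real codimension $2k$ in $G$. It is therefore a topological manifold of the same dimension as $G$. By invariance of domain, the injection $L\mapsto(x(L),L)$ of $O^*$ into $\mathcal I$ has open image. So for $L\in O^*$, each $(y,L')\in\mathcal I$ near $(x(L),L)$ satisfies $y=x(L')$. Together with the continuity of $x$, this shows that $x(L)$ is regular.
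\end{proof}

For the next three lemmas we assume (\ref{1}).

\begin{lem}\label{l4}
There is an open dense set $G_1\subseteq G$ such that every $L\in G_1$ meets $M$ in exactly $d$ points, all regular and of index $1$.
\end{lem}

\begin{proof}
It suffices to find a nonempty open set of such planes in each nonempty open $O\subseteq G_0$. Choose $L_0\in O$ for which the number $r$ of points of nonzero index is maximal, and take small disjoint neighborhoods $V_1,\dots,V_r$ of these points. By (D1) and (D2), every $L$ near $L_0$ has a point $x_j(L)$ of nonzero index in each $V_j$. By maximality it has no others. The same argument, applied at $L$ with smaller neighborhoods, shows that the maps $x_j$ are continuous.

By Lemma \ref{l3}, all the $x_j(L)$ are regular for $L$ in some nonempty open set $O'\subseteq O$. Their indices are $\pm1$ and add up to $d$, while $r\leq d+1$. Consequently $r=d$ and all these indices are $1$. The set
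\[
R(L)=(L\cap M)\setminus\{x_1(L),\dots,x_d(L)\}\qquad(L\in O')
\]
has at most one point, and such a point has index zero. By regularity of the $x_j(L)$, the graph of $R$ is closed in $O'\times M$. Since $M$ is compact, the set where $R(L)=\varnothing$ is open. If this set were empty, then $R$ would be a continuous map. Lemma \ref{l3} would then give a plane $L$ for which $R(L)$ has index $\pm1$, a contradiction.
\end{proof}

It follows that for every admissible pair $(V,L)$ we have
\begin{equation}
\deg(V,L)=\#(L'\cap V)\geq0\qquad(L'\in G_1\text{ near }L).\label{3}
\end{equation}
Put
\[
A=\bigcup_{L\in G_1}(L\cap M).
\]
This is a nonempty open subset of $M^*$.

\begin{lem}\label{l5}
The set $A$ is a locally closed complex submanifold of $\PP^N$ of dimension $k$.
\end{lem}

\begin{proof}
Let $L\in G_1$ and $x\in L\cap M$, and choose coordinates with $x=0$ and $L=L_{0,0}$. Since $x$ is regular, a neighborhood of $x$ in $M$ is the graph of a continuous map $g$ satisfying the hypothesis of Lemma \ref{l2}. So we may suppose that $g$ is Lipschitz and is defined on a ball. The index of $x$ is $1$, so the projection $z$ preserves the orientation of this graph. If $g$ were not holomorphic, then Lemma \ref{l1} and (D3) would give an admissible pair of degree $-1$, contradicting (\ref{3}).
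\end{proof}

We shall use the following classical facts about analytic sets; see \cite{Ch}. By the Remmert--Stein theorem, if $\Lambda$ is analytic of dimension less than $k$ in an open set $U$, then a pure $k$-dimensional analytic subset of $U\setminus\Lambda$ has analytic closure in $U$. By Rad\'o's theorem, a continuous function which is holomorphic off its zero set is holomorphic. A pure $k$-dimensional analytic set in a domain of $\C^N$ which projects properly to a domain of $\C^k$ is a finite branched covering of it. Finally, an isolated intersection of a plane with a pure $k$-dimensional analytic set persists under small perturbations of the plane.

\begin{lem}\label{l6}
The closure $Z$ of $A$ is an analytic subset of $\PP^N$ of pure dimension $k$.
\end{lem}

\begin{proof}
Let $E$ be the closed set of points of $Z$ near which $Z$ is not analytic. It is disjoint from $A$. Since $A$ is open and dense in $Z$, the set $Z\setminus E$ has pure dimension $k$. Suppose that $E\neq\varnothing$.

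We first observe that every nonempty relatively open subset $E\cap U$ of $E$ spans a projective subspace $\Lambda$ of dimension at least $k$. Otherwise $(Z\cap U)\setminus\Lambda$ would be analytic in $U\setminus\Lambda$ and dense in $Z\cap U$, and the Remmert--Stein theorem would give $E\cap U=\varnothing$.

Among the admissible pairs $(V,L)$ with $L\cap V\cap E\neq\varnothing$, choose one for which $s=\deg(V,L)$ is minimal. This is possible by (\ref{3}). Let $O$ be an open neighborhood of $L$ on which (D1) holds. The points of $E\cap V$ which lie on planes of $O$ form a nonempty relatively open subset of $E$. Inside it, choose a nonempty relatively open set $E_1$ whose span $\Lambda$ has the least possible dimension. Then $\dim\Lambda\geq k$, and every nonempty open subset of $E_1$ spans $\Lambda$.

Fix $a\in E_1$, and replace $L$ by a plane of $O$ through $a$. If $\dim\Lambda=k$, choose it so that $L\cap\Lambda=\{a\}$, and shrink $O$ about $L$ so that each of its planes meets $\Lambda$ in a single point. We claim that
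\begin{equation}
L'\cap V\cap Z=\{a'\}\qquad(L'\in O,\ a'\in L'\cap E_1).\label{4}
\end{equation}

Suppose that $b\neq a'$ belongs to $L'\cap V\cap Z$. Take $b_1\in A\cap V$ close to $b$, and let $T$ be the $k$-dimensional projective tangent space of $A$ at $b_1$. Then $\Lambda\not\subseteq T$. This is clear if $\dim\Lambda>k$. If $\dim\Lambda=k$, then $b\notin\Lambda$, so $b_1\in T\setminus\Lambda$ and $T\neq\Lambda$. By the choice of $E_1$, there is thus $a_1\in E_1\setminus T$ as close to $a'$ as we wish.

Some plane of $O$ contains both $a_1$ and $b_1$. Since $a_1\notin T$, a general plane through these two points meets $T$ only at $b_1$. Hence there is $L_1\in O$ which contains $a_1$ and is transverse to $A$ at $b_1$. The point $b_1$ is isolated in $L_1\cap M$. Its index is $\pm1$, and so it is $1$ by (\ref{3}). Remove a small closed neighborhood of $b_1$ from $V$, and call the result $V_1$. Then $(V_1,L_1)$ is admissible, $a_1\in L_1\cap V_1\cap E$, and $\deg(V_1,L_1)=s-1$. This contradicts the choice of $s$ and proves (\ref{4}).

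Note also that $s\geq1$. Indeed, there is a plane of $O$ transverse to $A$ at a point near $a$, and we may apply (D2) and (\ref{3}).

Now choose affine coordinates with $a=0$ and $L=L_{0,0}$. Take $\varepsilon>0$ so small that $U=\{|z|<\varepsilon,\ |w|<\varepsilon\}$ satisfies $U\cap M\subseteq V$ and $U\cap E\subseteq E_1$. By (\ref{4}) and admissibility, $L$ meets the compact set $\overline V\cap Z$ only at $a$. So there is $\delta\in(0,\varepsilon)$ such that
\begin{equation}
L_{B,c}\in O\quad\text{and}\quad L_{B,c}\cap V\cap Z\subseteq\tfrac12U\qquad(\|B\|\leq\delta,\ |c|\leq\delta).\label{5}
\end{equation}
If one of these planes meets $E\cap V$, then it meets $V\cap Z$ in one point, by (\ref{4}). Otherwise its intersection with $V\cap Z$ is a compact analytic subset of $U$, and hence finite. Each point of it persists on nearby planes of $G_1$, so there are at most $s$ of them by (\ref{3}). In both cases,
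\begin{equation}
\#(L_{B,c}\cap V\cap Z)\leq s\qquad(\|B\|\leq\delta,\ |c|\leq\delta).\label{6}
\end{equation}

Let $\Delta=\{z\in\C^k:|z|<\delta\}$ and $Y=\{(z,w)\in Z\cap U:z\in\Delta\}$. By (\ref{5}), the projection $Y\to\Delta$ is proper. Let $\Sigma$ be the image of $Y\cap E$. It is closed in $\Delta$, and the fibers of $Y$ over $\Sigma$ are single points of $E$. Since $Y$ meets $A$, we have $\Sigma\neq\Delta$.

Over each component of $\Delta\setminus\Sigma$, the set $Y$ is an analytic branched covering with exactly $s$ sheets. To see this, take a value $c$ over which it is unbranched. All planes near $L_{0,c}$ meet $V\cap Z$ in the same number of points. For planes of $G_1$ this number is $s$, because their intersections with $M$ lie in $A\subseteq Z$.

Suppose first that $s\geq2$. For $z\notin\Sigma$, list the fiber with multiplicities as $w_1(z),\dots,w_s(z)$. Choose a linear functional $\ell$ which separates the points of one unbranched fiber, and put
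\[
D(z)=\prod_{i<j}\bigl(\ell(w_i(z))-\ell(w_j(z))\bigr)^2\qquad(z\in\Delta\setminus\Sigma).
\]
This function is holomorphic and not identically zero. Since the projection is proper and its fibers over $\Sigma$ are single points, $D$ extends continuously by zero on $\Sigma$. By Rad\'o's theorem it is holomorphic on $\Delta$. Thus $\Sigma$ lies in the proper analytic set $\{D=0\}$.

By Riemann's extension theorem, for every linear functional $\lambda$ the bounded coefficients of $\prod_j(\lambda(w)-\lambda(w_j(z)))$ extend holomorphically to $\Delta$. The common zeros of the extended functions form the closure of $Y\cap\{D\neq0\}$ in $\Delta\times\C^{N-k}$. This closure is $Y$, since $A\cap Y$ is dense in $Y$ and projects with finite fibers. Hence $Y$ is analytic, contradicting $a\in E$.

Suppose now that $s=1$. Then $Y$ is the graph of a continuous map $g$ on $\Delta$. By (\ref{6}) and Lemma \ref{l2}, $g$ is Lipschitz on a ball about $0$. It is not holomorphic there, since $a\in E$. By Lemma \ref{l1}, some map $z+Bg(z)-c$ has Brouwer degree $-1$ on a small ball $\beta$ inside that ball. After a small change of $B$ and $c$, we may suppose that $L_{B,c}\in G_1$. The zeros in $\beta$ are then finite in number and correspond to points of $A$. Near each of them the graph of $g$ is a complex submanifold, and the Lipschitz condition makes its projection to $\C^k$ nonsingular. So $g$ is holomorphic near each zero, and every zero has positive index. This contradicts the value $-1$ of the degree. Therefore $E=\varnothing$.
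\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
An irreducible variety of degree $d$ meets all planes in a nonempty Zariski open subset of $G$ in exactly $d$ points, so (\ref{1}) is necessary.

Conversely, assume (\ref{1}). By Lemma \ref{l6} and Chow's theorem, $M$ contains an irreducible algebraic variety $Z_1$ of dimension $k$. For dimension reasons, $Z_1\cap M^*$ is a nonempty open subset of $Z_1$, and hence $H_c^{2k}(Z_1\cap M^*)\neq0$. It is also a closed subset of the connected $2k$-manifold $M^*$. A proper closed subset of such a manifold has $H_c^{2k}=0$. Thus $M^*\subseteq Z_1$, and taking closures gives $M=Z_1$.
\end{proof}

\section{Proofs for the case of Haar spaces}

Let $\mathcal H$ be a complex Haar space of dimension $n\geq2$ on an infinite space $X$. Evaluations at any $n$ distinct points are linearly independent on $\mathcal H$. So if $P\subseteq X$ has $n-2$ points, then the functions vanishing on $P$ form a two-dimensional space. A basis $f_0,f_1$ of this space has no common zero outside $P$, and no nontrivial combination of $f_0,f_1$ has two zeros there. Hence, as is well known,
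\begin{equation}
\tau_P=f_1/f_0:X\setminus P\to\PP^1\quad\text{is continuous and injective.}\label{7}
\end{equation}

\begin{lem}\label{l7}
If $X$ is a topological surface, then it has a complex structure for which $f/\tilde f$ is holomorphic on $\{\tilde f\neq0\}$ for all $f,\tilde f\in\mathcal H$. For this structure, each $\tau_P$ extends to an injective holomorphic map $X\to\PP^1$.
\end{lem}

\begin{proof}
Fix $x_0\in X$ and a set $P$ of $n-2$ other points. Choose $f_0,f_1$ as above with $f_0(x_0)=1$ and $f_1(x_0)=0$. For $q\in P$, choose $f_q\in\mathcal H$ which equals $1$ at $q$ and vanishes at $x_0$ and on $P\setminus\{q\}$. These functions, together with $f_0$ and $f_1$, form a basis of $\mathcal H$. By (\ref{7}) and invariance of domain, $z=f_1/f_0$ is a topological coordinate near $x_0$. Write $f_q/f_0=g(z)$ there. We show that $g$ is holomorphic near $0$.

By (\ref{7}), applied to $(P\setminus\{q\})\cup\{x_0\}$, the function $f_1/f_q$ is injective near $q$. So $f_1$ has a zero of index $\pm1$ at $q$. For all small $B,c\in\C$, the function
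\[
f_1+Bf_q-cf_0
\]
therefore has a zero near $q$. It also vanishes at the $n-3$ points of $P\setminus\{q\}$, so it has at most one zero in a fixed small neighborhood of $x_0$. By Lemma \ref{l2}, $g$ is Lipschitz near $0$.

If $g$ is not holomorphic there, then Lemma \ref{l1} gives $z_0$ and $B\neq0$ such that
\[
u(z)=z-z_0+B(g(z)-g(z_0))
\]
has an isolated zero of index $-1$ at $z_0$. The functions $f_0u$ and $f_0\cdot(z-z_0)$ are restrictions of linearly independent elements of $\mathcal H$. These elements vanish on $P\setminus\{q\}$ and at the point with coordinate $z_0$. By (\ref{7}), the quotient $u(z)/(z-z_0)$ maps a small circle about $z_0$ injectively into $\C\setminus\{0\}$. The resulting Jordan curve has winding number $-2$ about $0$, which is impossible.

Thus $f/f_0$ is a holomorphic function of $z$ near $x_0$ for every $f\in\mathcal H$. The coordinates so constructed are themselves quotients of elements of $\mathcal H$, so they form a holomorphic atlas. Every $\tau_P$ is meromorphic and nonconstant on each component, and hence open. An open map to $\PP^1$ which is injective off a finite set is injective.
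\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{l7}, $\tau_P$ maps $X$ biholomorphically onto a domain in $\PP^1$. Choose a nonzero $f\in\mathcal H$ with at least one zero. Near each zero $x$, divide $f$ by an element of $\mathcal H$ not vanishing at $x$. The quotient is holomorphic, and its order $m_x\geq1$ is the index of $f$ at $x$. On a sphere, the indices of a continuous function with finitely many zeros add up to zero. So $X$ is not a sphere. Composing $\tau_P$ with a M\"obius map, we obtain a biholomorphic map $\tau$ of $X$ onto a domain $\Omega\subseteq\C$.

The function
\[
h=f\Big/\prod_{f(x)=0}(\tau-\tau(x))^{m_x}
\]
extends continuously to $X$ without zeros, and $\tilde f/h$ is holomorphic for every $\tilde f\in\mathcal H$. This gives (\ref{2}).

Finally, let $F\in\mathcal W$ be nonzero, with $m\geq1$ zeros counted with multiplicity. Choose $\tilde F\in\mathcal W$ vanishing at none of them. For small $c\neq0$, the nonzero function $F-c\tilde F\in\mathcal W$ has at least $m$ distinct zeros. Hence $m\leq n-1$.
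\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The injective function $z=z/1$ is holomorphic for the structure given by Lemma \ref{l7}, so that structure is the usual one. Every element $f=f/1$ of the space is therefore holomorphic. If the domain is $\C$ and $f$ is nonconstant, then $f$ takes each value at most $n-1$ times. By Picard's theorem it is a polynomial, and its degree is at most $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
On an infinite plane compactum, the polynomials of degree less than $n$ form a Haar space. Conversely, let $X$ be compact, of dimension at least two, and let $\mathcal H$ be a Haar space on $X$. By (\ref{7}), $X$ is a finite union of closed sets which embed in $\PP^1$. By the sum theorem one of them has dimension two, and so its image has interior points \cite{En}. Thus $X$ contains a set $S$ homeomorphic to an open disc.

The set $S$ is open in $X$. Indeed, given $x\in S$, choose a set $Q$ of $n-2$ other points. By invariance of domain $\tau_Q(S\setminus Q)$ is open, and by (\ref{7}) its preimage is $S\setminus Q$.

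Now take $P\subseteq S$. By Lemma \ref{l7}, applied to $S$, the map $\tau_P$ extends to a continuous map $\tau:X\to\PP^1$ which is injective both on $S$ and on $X\setminus P$. So injectivity can fail only if $\tau(y)=\tau(p)$ for some $p\in P$ and $y\notin S$, and there is at most one such $y$ for each $p$. Let $K\subseteq S$ be a compact neighborhood of $p$ with $K\cap P=\{p\}$. Any $y'\neq y$ sufficiently near $y$ would satisfy $y'\notin K\cup P$ and $\tau(y')\in\tau(K\setminus\{p\})$, contrary to (\ref{7}). Hence $y$ is isolated.

Removing these finitely many isolated points leaves a compact set $X'$ which $\tau$ embeds in $\PP^1$. By Theorem \ref{th2}, $X'$ is not a sphere, so $\PP^1\setminus\tau(X')$ is a nonempty open set. Send the removed points to distinct points of it. This embeds $X$ in a proper subset of $\PP^1$, and therefore in the plane.
\end{proof}

\begin{thebibliography}{99}

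\bibitem{Bu} T. Buchanan, \emph{Ovale und Kegelschnitte in der komplexen projektiven Ebene}, Math.-Phys. Semesterber. 26 (1979), 244--260.

\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{CR} C. Costara and D. Repov\v{s}, \emph{Nonlinear mappings preserving at least one eigenvalue}, Studia Math. 200 (2010), 79--89.

\bibitem{En} R. Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{HU} G. W. Henderson and B. R. Ummel, \emph{The nonexistence of complex Haar systems on nonplanar locally connected spaces}, Proc. Amer. Math. Soc. 39 (1973), 640--641.

\bibitem{Ki} J. R. King, \emph{The currents defined by analytic varieties}, Acta Math. 127 (1971), 185--220.

\bibitem{KS} S. Kowalski and Z. S\l odkowski, \emph{A characterization of multiplicative linear functionals in Banach algebras}, Studia Math. 67 (1980), 215--223.

\bibitem{Ma} J. C. Mairhuber, \emph{On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc. Amer. Math. Soc. 7 (1956), 609--615.

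\bibitem{Mr} J. Mr\v{c}un, \emph{Lipschitz spectrum preserving mappings on algebras of matrices}, Linear Algebra Appl. 215 (1995), 113--120.

\bibitem{Ov} J. M. Overdeck, \emph{On the nonexistence of complex Haar systems}, Bull. Amer. Math. Soc. 77 (1971), 737--740.

\bibitem{Po} W. F. Pohl, \emph{A theorem of g\'eom\'etrie finie}, J. Differential Geom. 10 (1975), 435--466.

\bibitem{SY} I. J. Schoenberg and C. T. Yang, \emph{On the unicity of solutions of problems of best approximation}, Ann. Mat. Pura Appl. (4) 54 (1961), 1--12.

\bibitem{Th} R. Thom, \emph{Sur les vari\'et\'es d'ordre fini}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, Tokyo, 1969, 397--401.

\end{thebibliography}

\end{document}
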